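\documentclass[aps,prl,reprint,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\br}{\mathbf{r}}

\begin{document}

\title{Exact Current and Quantum Limit of Collisionless Superfluid Internal Convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bose-condensed gas held between a hot and a cold reservoir develops opposite currents of condensate and non-condensate, even if its quasiparticles never collide. This \textit{internal convection} has been calculated for phonons in one dimension, to first order in the reservoir coupling and the temperature difference. We obtain it, at Bogoliubov order, for Gaussian reservoirs of any strength, shape and spectrum, at any two temperatures and with any transverse confinement. In a long channel the current has a sharp upper limit that is independent of the reservoir couplings. For one transverse mode this limit lies below $\pi k_B^2(T_L^2-T_R^2)/12\hbar\mu$, which excludes the nearly sonic counterflow suggested by perturbation theory.
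\end{abstract}

\maketitle

Ultracold atoms make it possible to assemble a transport experiment from parts whose Hamiltonians are all known \cite{krinner}. One can then ask not only how a gas responds to a weak drive, but also how large a current it can possibly carry. For heat in a ballistic channel the answer is a quantum limit, which depends on the temperatures of the reservoirs and on none of their other properties \cite{pendry,rego}. In this Letter we find the corresponding limit for a kind of transport peculiar to superfluids, together with the exact current below that limit.

When a superfluid is heated at one end and cooled at the other, its normal component streams towards the cold end and its superfluid component returns \cite{khalatnikov}. Gilz and Anglin \cite{ga} showed that this \textit{internal convection} survives in a collisionless gas, if the two fluids are understood as the condensate and non-condensate of Penrose and Onsager \cite{po}. They considered a one-dimensional ring that exchanges energy, but no atoms, with two reservoir gases of length $L$, and found in each arm a non-condensate current
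\begin{equation}
I_{\rm GA}=\frac{\pi^{5/2}}{120}\frac{\Delta T}{T}\Bigl(\frac{k_BT}{\mu}\Bigr)^{3}\frac{L}{\lambda_f}\,\rho c .
\label{ga}
\end{equation}
Here $\rho$ is the density, $c$ the sound speed, $\mu=mc^2$ the chemical potential, and $\lambda_f$ the mean free path of a reservoir atom in the sample. They inferred that at $k_BT\sim\mu$ the condensate velocity might come close to $c$. Equation (\ref{ga}), however, is of first order in both the reservoir coupling and $\Delta T$, and its power law belongs to the phonon regime $k_BT\ll\mu$.

We remove these three restrictions, and also the restriction to one dimension. Like Ref.~\cite{ga}, we work to leading order in the Bogoliubov expansion, and `exact' will always mean exact at that order. We model each reservoir as Gaussian, as is appropriate when it consists of many atoms that are each perturbed only slightly. We make no Markov or secular approximation, and the total damping may be arbitrarily strong. We first solve for the current in a general trap. For a long channel we then reduce it to reflection amplitudes, evaluate these in closed form for the ring of Ref.~\cite{ga}, and derive the limit.

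Several ingredients are due to others. Tsuchiya and Ohashi \cite{to} computed the atom and energy currents of a single Bogoliubov wave, and the supercurrent that it induces. Landauer and tunneling theories have been developed for Bose reservoirs that exchange atoms through a constriction \cite{gutman,papoular,uchino}. We use the quantum Langevin method familiar from harmonic lattices \cite{ford,dhar}, and borrow from the theory of thermal radiation both Kirchhoff's law \cite{beenakker} and the summation of reflections between two absorbers \cite{polder}. For the counterflow driven by number-conserving reservoirs, we know of no earlier non-perturbative solution or upper bound; a later conference abstract \cite{damop} announces further formulas for the setting of Ref.~\cite{ga}.

With $\hbar=k_B=1$, our Hamiltonian is
\begin{align}
\hat H={}&\int\! d\br\,\Bigl[\hat\psi^\dagger\Bigl(-\frac{\nabla^2}{2m}+V\Bigr)\hat\psi+\frac g2\hat\psi^{\dagger2}\hat\psi^2\Bigr]\nonumber\\
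&+\sum_{\alpha=L,R}\Bigl[\hat H_\alpha+\int\! d\br\,\hat B_\alpha\,(\hat\psi^\dagger\hat\psi-\rho)\Bigr].
\label{H}
\end{align}
The potential $\hat B_\alpha(\br)$ exerted by reservoir $\alpha$ has zero mean and is even under time reversal. The reservoirs have temperatures $T_L>T_R$, and $\rho(\br)$ is the Gross-Pitaevskii ground state density of the $N$ system atoms. We expand for large $N$ at fixed $g\rho$ and fixed $\hat F_\alpha=\sqrt{2\rho}\,\hat B_\alpha$. In the number-conserving expansion \cite{gardiner,castin} the non-condensate field $\hat b=(\hat x+i\hat p)/\sqrt2$ is orthogonal to $\sqrt\rho$; let $Q$ project onto such functions. Up to a constant and terms of order $N^{-1/2}$,
\begin{equation}
\hat H=\frac12\int\! d\br\,(\hat pK\hat p+\hat xA\hat x)+\sum_\alpha\Bigl[\hat H_\alpha+\int\! d\br\,\hat F_\alpha\hat x\Bigr],
\label{H0}
\end{equation}
where $K=-\nabla^2/2m+V+g\rho-\mu$ and $A=K+2g\rho$. Note that $K\ge0$ and $K\sqrt\rho=0$.

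A Gaussian reservoir responds linearly \cite{ford}. At frequency $\omega>0$ its force is $F_\alpha=\Sigma_\alpha x+\zeta_\alpha$, where the retarded kernel $\Sigma_\alpha(\br,\br';\omega)$ is symmetric and $\Gamma_\alpha=-\im\Sigma_\alpha$ is a non-negative operator. The noise is
\begin{equation}
\hat\zeta_\alpha(t)=\int_0^\infty\!\frac{d\omega}{\sqrt{2\pi}}\,\sqrt{2\Gamma_\alpha}\,\hat d_\alpha(\omega)e^{-i\omega t}+{\rm H.c.},
\label{noise}
\end{equation}
with canonical fields $\hat d_\alpha(\br,\omega)$ whose occupations are $n_\alpha=1/(e^{\omega/T_\alpha}-1)$. We assume that the coupled system is stable and has no undamped modes, so that the noise determines its steady state. Expanding $\hat x$ and $\hat p$ in frequency as in (\ref{noise}), and writing $p=-iQy$, we can put the Heisenberg equations $\dot x=Kp$ and $\dot p=-Q(Ax+F_L+F_R)$ in the form
\begin{equation}
\omega x=Ky,\qquad \omega y=(A+\Sigma)x+\zeta ,
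\label{eom}
\end{equation}
with $\Sigma=\Sigma_L+\Sigma_R$ and $\zeta=\zeta_L+\zeta_R$. Their solution is $x=-G\zeta$ and $Qy=\omega K^{-1}x$, where
\begin{equation}
G=\bigl[Q(A+\Sigma)Q-\omega^2K^{-1}\bigr]^{-1}
\end{equation}
and the inverses are taken on the range of $Q$.

To identify the two fluids, consider the one-body density matrix. Its element along $\sqrt\rho$ is of order $N$, and its block on the range of $Q$ is $\langle\hat b^\dagger\hat b\rangle$, of order one. The elements connecting the two are also of order one, since $\langle\hat b\rangle=O(N^{-1/2})$. They rotate the condensate wave function by $O(1/N)$, which is enough to give it a current of order one, but they change the rest of the matrix only by $O(1/N)$. The non-condensate current density is therefore
\begin{equation}
\mathbf j=\frac{\im\langle\hat b^\dagger\nabla\hat b\rangle}{m}
=\frac{\langle\hat x\nabla\hat p\rangle}{m}-\frac{\nabla\langle\hat x\hat p\rangle}{2m},
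\label{j}
\end{equation}
with symmetrized products in the last form. Atoms are conserved, so no net stationary current crosses any section of a closed tube, or of a mirror-symmetric ring. As observed in Ref.~\cite{ga}, the condensate must then return exactly the current that the non-condensate carries.

Each input mode $d$ contributes $(n_\alpha+\frac12)\im(x^*\nabla Qy+(Qy)^*\nabla x)/m$ to $\mathbf j$, per interval $d\omega/2\pi$. Summing $x(\br)x^*(\br')$ over the modes of reservoir $\alpha$ gives the kernel $C_\alpha=2G\Gamma_\alpha G^\dagger$. The sum $C_L+C_R=-i(G-G^\dagger)$ is real, because $G$ is symmetric, and so it contributes to neither term in (\ref{j}). Only $\Delta n=n_L-n_R$ remains:
\begin{equation}
\mathbf j(\br)=\int_0^\infty\!\frac{d\omega}{2\pi}\,\frac{\omega\Delta n}{m}\,
\im\nabla_{\br}\{K^{-1},C_L\}(\br,\br')\Big|_{\br'=\br},
\label{general}
\end{equation}
where the braces denote an anticommutator. This holds for any trap, coupling and temperatures.

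Now let the trap be a closed tube containing a channel $0<z<\ell$, in which $V$ and $\rho$ are independent of $z$ and the reservoirs do not act. The transverse confinement is arbitrary. So are the two \textit{ends} beyond the channel, each of which contains one reservoir. In the channel, (\ref{eom}) becomes $\partial_z^2\Psi=M\Psi$ for $\Psi=(x,y)$, with
\begin{equation}
M=2m\begin{pmatrix}A_\perp&-\omega\\-\omega&K_\perp\end{pmatrix}
\label{M}
\end{equation}
and $A_\perp$, $K_\perp$ the transverse parts of $A$, $K$. Since $M$ is real and symmetric, it has real orthonormal eigenfunctions $(x_\nu,y_\nu)$. Its positive eigenvalues give evanescent modes, and its negative eigenvalues $-k_\nu^2$ give propagating ones. For the latter we define
\begin{equation}
q_\nu=2\!\int\! d\br_\perp\,x_\nu y_\nu=\frac{d}{d\omega}\frac{k_\nu^2}{2m},
\label{q}
\end{equation}
where the second equality is the Hellmann-Feynman theorem. Normalization gives $q_\nu\le1$, and $\omega x_\nu=(K_\perp+k_\nu^2/2m)y_\nu$ gives $q_\nu>0$. Thus every $k_\nu$ increases strictly with $\omega$.

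The quasiparticle flux density is $\boldsymbol\Phi=\im(x^*\nabla x+y^*\nabla y)/m$. By (\ref{eom}), $\nabla\cdot\boldsymbol\Phi=2\im[x^*(\Sigma x+\zeta)]$. Integrating this over one end, we find that the flux leaving it is
\begin{equation}
\|d\|^2-\|d'\|^2,\qquad d'=d-i\sqrt{2\Gamma}\,x .
\label{flux}
\end{equation}
The waves $\sqrt{m/k_\nu}\,(x_\nu,y_\nu)e^{\pm ik_\nu z}$ carry flux $\pm1$. With this normalization, (\ref{flux}) says that an end maps the arriving amplitudes and $d$ isometrically to the departing amplitudes and $d'$. The force can be written as $(\re\Sigma)x+\sqrt{\Gamma/2}\,(d+d')$, so complex conjugation turns any solution into another with inputs and outputs exchanged. The map is therefore onto, and hence unitary. Writing $a_{\rm out}=r_\alpha a_{\rm in}+t_\alpha d_\alpha$ for the channel amplitudes, we obtain Kirchhoff's law
\begin{equation}
t_\alpha t_\alpha^\dagger=1-r_\alpha r_\alpha^\dagger .
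\label{kirchhoff}
\end{equation}
We assume that each end absorbs some part of every incident wave, so that $\|r_\alpha\|<1$.

We define the internal convection current $I$ as the flux of $\mathbf j$ along $z$, averaged over the channel, and evaluate it for large $\ell$. Since $0\le\Delta n\le n_L$ and $0\le C_L\le C_L+C_R$, the Cauchy-Schwarz inequality bounds the contribution of any set of frequencies to (\ref{j}) by the equilibrium thermal fluctuations at $T_L$ in the same set. This has two consequences. First, the gradient term in (\ref{j}) contributes at most $O(\ell^{-1/2})$. It leaves only boundary values divided by $\ell$, and the thermal variance of $\hat p$ grows as $\ell$ while that of $\hat x$ stays finite. Second, the thermal spectra of $\hat x$ and $\partial_z\hat p$ in a long channel approach those of an infinite one, which are integrable. High frequencies, and narrow intervals about $\omega=0$ and the mode thresholds, therefore contribute arbitrarily little to the other term. Hence we may take $\ell$ large at fixed $\omega$.

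The projector $Q$ drops out of that term, because $\partial_z\sqrt\rho=0$ in the channel. What remains is the channel average of $(2/m)\im\int d\br_\perp\,x^*\partial_zy$. Evanescent waves, and cross terms between different wave numbers, contribute $O(1/\ell)$. A propagating wave of flux $\pm1$ contributes $\pm q_\nu$, so $q_\nu$ is the number of non-condensate atoms transported per quasiparticle.

Let $a_+$ be the right-moving amplitudes at $z=0$, let $a_-$ be the left-moving ones at $z=\ell$, and put $U={\rm diag}(e^{ik_\nu\ell})$. Then $a_+=r_LUa_-+t_Ld_L$ and $a_-=r_RUa_++t_Rd_R$. Solving these and using (\ref{kirchhoff}), we find that the occupation matrix of the right-movers is $n_LP_L+n_RP_R$, where
\begin{align}
P_L&=(1-D)^{-1}(1-r_Lr_L^\dagger)(1-D^\dagger)^{-1},\label{P}\\
P_R&=(1-D)^{-1}(r_Lr_L^\dagger-DD^\dagger)(1-D^\dagger)^{-1},\nonumber
\end{align}
and $D=r_LUr_RU$ describes one round trip. Among the left-movers the coefficient of $n_L$ is $P'_L=r_RUP_LU^\dagger r_R^\dagger$. Up to terms that vanish as $\ell\to\infty$, therefore,
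\begin{equation}
I=\int_0^\infty\!\frac{d\omega}{2\pi}\,\Delta n\sum_\nu q_\nu\,[P_L-P_L']_{\nu\nu}.
\label{landauer}
\end{equation}
The heat current $J$ is the same expression with $\omega$ in place of $q_\nu$.

If the density is uniform across the channel, with $g\rho=\mu$, then $M$ is a $2\times2$ matrix for each transverse wave vector. In one dimension its eigenvalues are $-k^2$ and $\kappa^2$, where
\begin{equation}
\frac{k^2}{2m}=W-\mu,\quad\frac{\kappa^2}{2m}=W+\mu,\quad W=\sqrt{\omega^2+\mu^2}.
\end{equation}
Its eigenvectors are $(k,\kappa)/\sqrt{4mW}$ and $(\kappa,-k)/\sqrt{4mW}$. A transverse wave vector only adds a multiple of the identity to $M$, so $q_\nu=\omega/W$ for all modes, in agreement with the currents found in Ref.~\cite{to}. Since ${\rm Tr}\,P_L'\le{\rm Tr}\,P_L$, it follows that $0\le I\le J/\mu$: in a uniform channel the condensate never flows towards the colder reservoir.

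For a single mode, the phase $2k\ell$ of $D$ varies rapidly with $\omega$, and $|1-D|^{-2}$ may be replaced by its phase average $1/(1-|r_Lr_R|^2)$. The two ends then act as resistances in series:
\begin{equation}
I=\int_0^\infty\!\frac{d\omega}{2\pi}\,\frac{\omega}{W}\,\frac{n_L-n_R}{Z_L+Z_R},\qquad
Z_\alpha=\frac12\,\frac{1+|r_\alpha|^2}{1-|r_\alpha|^2}.
\label{series}
\end{equation}

We can now solve the ring of Ref.~\cite{ga} at any coupling. Its reservoirs cover two opposite arcs of length $L$ and act locally, so that $\Sigma$ is simply a complex function of $\omega$ on each arc. Reflection in the diameter through the arcs splits field and noise into independent even and odd parts. Each part is a problem on half the ring, of the kind just solved, and the current in one arm is the mean of the two results (\ref{series}). Under a reservoir we must add $\Sigma$ to $A_\perp$ in (\ref{M}). In the eigenbasis of the undamped channel this gives
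\begin{equation}
M=\begin{pmatrix}-k^2&0\\0&\kappa^2\end{pmatrix}+\frac{\Sigma}{2W}\begin{pmatrix}k^2&k\kappa\\k\kappa&\kappa^2\end{pmatrix}.
\label{Mdamped}
\end{equation}
The even and odd solutions are hyperbolic cosines and sines about the center of the arc. At its edge they satisfy $\partial_z\Psi=Y\Psi$, with
\begin{equation}
Y_{\rm e}=\sqrt M\tanh\frac{\sqrt ML}{2},\quad Y_{\rm o}=\sqrt M\coth\frac{\sqrt ML}{2}.
\label{Y}
\end{equation}
Beyond the edge, which we place at $z=0$, the solution is $\Psi=(e^{-ikz}+re^{ikz},\,ue^{-\kappa z})$. The second row of the matching condition gives $u=-Y_{12}(1+r)/(\kappa+Y_{22})$, and the first then gives $r=(k-i\Lambda)/(k+i\Lambda)$. Hence
\begin{equation}
Z=\frac{k^2+|\Lambda|^2}{-4k\im\Lambda},\qquad\Lambda=Y_{11}-\frac{Y_{12}^2}{\kappa+Y_{22}}.
\label{Z}
\end{equation}
Equations (\ref{series})--(\ref{Z}) give the current as a single explicit integral. Three limits show how it behaves.

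For weak coupling, (\ref{flux}) can be evaluated with the undamped standing waves, for which $|x|^2$ is $(k/W)\cos^2kz$ or $(k/W)\sin^2kz$ about the center of the arc. This gives
\begin{equation}
\frac1{Z_{\rm e,o}}\simeq\tau\Bigl(1\pm\frac{\sin kL}{kL}\Bigr),\qquad\tau=\frac{k\Gamma L}{2W},
\end{equation}
so for equal reservoirs the mean of $1/(Z_L+Z_R)$ is $\tau/2$. The master equation of Ref.~\cite{ga} assigns to $\hat B$ a noise spectrum $2\gamma$ at positive frequency, on each lattice site of mean occupation $\bar n$. The spectrum of $\hat F$ is then $4\gamma\bar n$, which by (\ref{noise}) equals $2\Gamma(n+1)$. Thus $\Gamma=2\gamma\bar n(1-e^{-\omega/T})$, and $\Gamma\Delta n=2\gamma\bar n\,\omega n\,\Delta T/T^2$ to first order in $\Delta T$. For $T\ll\mu$ we may put $W=\mu$ and $k=\omega/c$, and the integral $\int\omega^3n\,d\omega=\pi^4T^4/15$ yields
\begin{equation}
I\simeq\frac{\pi^3}{60}\frac{\Delta T}{T}\Bigl(\frac T\mu\Bigr)^3\gamma\bar n\,L\,mc .
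\end{equation}
This is (\ref{ga}) if $1/\lambda_f=2\sqrt\pi\,m\gamma\bar n/\rho$. Reference~\cite{ga} does not state its conversion from $\gamma$ to $\lambda_f$, so the comparison checks the form of the result but not its numerical prefactor.

For a long and weakly damping reservoir, we let $\Sigma\to0$ and $L\to\infty$ at fixed $\tau$. The two modes in (\ref{Mdamped}) then decouple, and the propagating one has wave number $k'=k(1-\Sigma/4W)$. Equation (\ref{Y}) gives $r=\pm e^{ik'L}$, so that $|r|^2=e^{-\tau}$ and
\begin{equation}
Z_{\rm e}=Z_{\rm o}=\tfrac12\coth(\tau/2).
\end{equation}
For equal reservoirs the factor $\tau/2$ becomes $\tanh(\tau/2)$. The growth of (\ref{ga}) with $L$ thus saturates.

For a purely dissipative point contact, we let $L\to0$ at fixed $\Sigma L=-i\eta$. The odd modes decouple and carry no current, while $Y_{\rm e}\to ML/2$ gives $\Lambda=-i\eta k^2/(4W-i\eta\kappa)$. Using $k^2+\kappa^2=4mW$, we find
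\begin{equation}
Z_{\rm e}=\frac{W}{k\eta}+\frac{m\eta}{4k}.
\end{equation}
The first term is the perturbative one. The second makes the transport at each frequency peak at $\eta=2\sqrt{W/m}$ and then fall as $1/\eta$. A strongly coupled reservoir pins the density and reflects the waves it would otherwise absorb, in a Zeno effect like those found for lossy or noisy impurities \cite{sels,will}.

We return to arbitrary ends and arbitrary transverse confinement to derive the quantum limit. At a given frequency, resonances can make the entries of $P_L$ arbitrarily large. But adding the two lines of (\ref{P}) gives
\begin{align}
P_L+P_R&=(1-D)^{-1}(1-DD^\dagger)(1-D^\dagger)^{-1}\nonumber\\
&=1+\sum_{j\ge1}\bigl(D^j+D^{\dagger j}\bigr).
\label{sumrule}
\end{align}
Every term in $D^j$ contains a factor $\exp[i\ell(k_{\nu_1}+\dots+k_{\nu_{2j}})]$, whose phase increases strictly with $\omega$. The series converges uniformly on closed frequency intervals that avoid the thresholds. By the Riemann-Lebesgue lemma, it therefore drops out of frequency integrals as $\ell\to\infty$, and $P_L+P_R$ averages to the identity. Both matrices are non-negative, so the average of $[P_L]_{\nu\nu}$ lies between 0 and 1. The same argument for the left-movers applies to $[P_L']_{\nu\nu}$. Since $q_\nu\Delta n>0$, we can insert these bounds in (\ref{landauer}). Changing variables with (\ref{q}), we obtain
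\begin{equation}
|I|\le I_{\max}=\sum_\nu\int_0^\infty\!\frac{dk}{2\pi}\,\frac km\,\Delta n\bigl(\omega_\nu(k)\bigr),
\label{limit}
\end{equation}
where $\omega_\nu(k)$ are the Bogoliubov branches of the channel. The bound also holds in each arm of the symmetric ring, since it holds for each parity.

No smaller bound is possible. To see this, continue the channel on each side into an absorber of length $L$ with a local $\Sigma$ and $\Gamma>0$. There $M$ has no eigenvalue $-k^2$ with real $k$: such a wave would have constant flux, and (\ref{flux}) would force $x=0$, and hence $y=0$. As $L\to\infty$, only solutions that decay into the absorber survive, and at the edge of the left one $\partial_z\Psi=\sqrt M\,\Psi$ with $\re\sqrt M>0$. Now scale $\Sigma$ to zero. The propagating eigenvalues of $M$ approach $-k_\nu^2$ from below the real axis, so their roots tend to $-ik_\nu$. The edge condition then admits no reflected wave. Thus $r_L\to0$, and likewise $r_R\to0$, so that $P_L\to1$, $P_L'\to0$ and $I\to I_{\max}$.

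In the phonon regime, the limit also survives quasiparticle collisions, provided that these are described by a Boltzmann equation that conserves energy and obeys an $H$ theorem. Consider a uniform channel whose ends reflect each mode into itself. For phonons $q_\nu=\omega/\mu$, so $I=J/\mu$ whatever their distribution, and it suffices to bound $J$. We do so with an entropy argument in the manner of Pendry \cite{pendry}. Let $E[f]$ and $S[f]$ be the energy and entropy fluxes of a one-way stream with occupations $f$; they are $\sum_\nu\int d\omega/2\pi$ of $\omega f$ and of $(1+f)\ln(1+f)-f\ln f$, respectively. If $f_\alpha$ arrives at end $\alpha$, then by (\ref{kirchhoff}) the departing stream is $f_\alpha'=|r_\alpha|^2f_\alpha+(1-|r_\alpha|^2)n_\alpha$. Define the complementary stream $h_\alpha=f_\alpha+n_\alpha-f_\alpha'$. Concavity of the entropy and the $H$ theorem give, respectively,
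\begin{align}
S[f'_\alpha]+S[h_\alpha]&\ge S[f_\alpha]+S[n_\alpha],\nonumber\\
S[f_L]+S[f_R]&\ge S[f'_L]+S[f'_R].
\end{align}
Together they imply $\sum_\alpha S[h_\alpha]\ge\sum_\alpha S[n_\alpha]$. Energy conservation gives $E[h_L]=E_L-J$ and $E[h_R]=E_R+J$, where $E_\alpha=E[n_\alpha]$. At given energy flux $E$ the entropy flux is greatest for a Planck distribution, and this maximum $\mathcal S(E)$ is strictly concave, because $d\mathcal S/dE=1/T$. Therefore
\begin{equation}
\mathcal S(E_L-J)+\mathcal S(E_R+J)\ge\mathcal S(E_L)+\mathcal S(E_R).
\end{equation}
The left side is strictly concave in $J$, and equals the right side at $J=0$ and at $J=E_L-E_R$. Hence $J$ lies between these values, and $0\le I\le(E_L-E_R)/\mu$, which is $I_{\max}$ for phonons. We have not shown that the limit survives collisions at higher temperatures.

It remains to evaluate the limit for the mean condensate velocity $v_s$, whose magnitude is $|I|$ divided by the number of atoms per unit length. We restore $\hbar$ and $k_B$, and write $\theta_\alpha=k_BT_\alpha/\mu$ and $\xi=\hbar/mc$. For one mode, $q<\hbar\omega/\mu$ gives
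\begin{equation}
I_{\max}<\frac{\pi k_B^2(T_L^2-T_R^2)}{12\hbar\mu},\qquad
\frac{|v_s|}{c}<\frac{\pi(\theta_L^2-\theta_R^2)}{12\,\rho\xi}.
\label{1d}
\end{equation}
A wide uniform channel in three dimensions has $k^2/4\pi$ propagating modes per unit area. Since $(W-\mu)\omega/W$ is less than both $\omega^3/2\mu^2$ and $\omega$ (with $\hbar=1$), we find
\begin{equation}
\frac{|v_s|}{c}<\frac1{\rho\xi^3}\min\Bigl\{\frac{\pi^2(\theta_L^4-\theta_R^4)}{120},\,\frac{\theta_L^2-\theta_R^2}{24}\Bigr\},
\label{3d}
\end{equation}
where $\rho$ is now the volume density. The right sides of (\ref{1d}) and (\ref{3d}) agree asymptotically with (\ref{limit}) for $\theta_L\ll1$, and that of (\ref{3d}) does so also for $\theta_L\gg1$.

The current (\ref{landauer}), its closed form (\ref{series})--(\ref{Z}), and the sharp limit (\ref{limit}) are our principal results. They apply to channels that are long compared with $\xi$ and the thermal phonon wavelength, yet short enough to contain a condensate. They confirm the effect predicted in Ref.~\cite{ga}, but revise its attainable size. Equation (\ref{ga}) would exceed (\ref{1d}) once $L/\lambda_f>20/(\pi^{3/2}\theta\rho\xi)$, and so must fail by then. At $k_BT_L\sim\mu$, the ratio $|v_s|/c$ in $d$ dimensions is at most of order $1/\rho\xi^d$, the very parameter that must be small for Bogoliubov theory to hold. A one-dimensional gas with $\rho\xi=30$ and $k_BT_L=\mu$, for example, cannot reach one percent of the sound speed with any reservoirs of the kind considered here. An experiment seeking fast counterflow should therefore use a wide channel, a hot reservoir with $k_BT_L\gg\mu$, and contacts that are long and gentle rather than short and strong.

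\end{document}
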